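\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\epsilon{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bT}{\mathbb T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Spherical simplices and Liouville integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cosine law for spherical simplices with $n$ vertices is a Poisson map, which is Liouville integrable in the algebraic category if and only if $n\le4$. For tetrahedra we linearize it on the Jacobian of a curve of genus two, and we show that the invariant 3-forms of its continuous limit do not persist, contrary to a conjecture of Petrera and Suris. For $n\ge5$ we determine all its algebraic integrals.
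\end{abstract}

\maketitle

\section{Introduction}
\label{sect: intro}

Many discrete integrable systems are classical theorems of geometry read as maps. Petrera and Suris \cite{PS} found that the spherical cosine law is of this kind. It expresses the edge lengths of a simplex through its dihedral angles, and the resulting map $\psi$ can be iterated. For triangles they proved that $\psi$ is Liouville integrable. For tetrahedra they found four integrals and an invariant volume form, and they conjectured that there is also an invariant 3-form, from which compatible Poisson structures could be derived. Since then, the trigonometry of tetrahedra has been related to generalized Jacobi elliptic functions \cite{JN} and to rational elliptic surfaces \cite{Ru}. As far as we know, the conjecture, the Liouville integrability for tetrahedra, and the dynamics for higher simplices have remained open.

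Here we settle these questions for simplices with any number $n\ge3$ of vertices. We obtain the following results.

\begin{itemize}
\item For every $n$, the map $\psi$ preserves an explicit cubic Poisson bracket and a rational volume form (Sect.~\ref{sect: poisson}).

\smallskip
\item For tetrahedra, $\psi$ is Liouville integrable with respect to this bracket. It is a translation on the Jacobian of a curve of genus two, and it preserves a three-dimensional space of compatible brackets (Sect.~\ref{sect: genus two}).

\smallskip
\item The conjectured 3-form does not exist, although the brackets expected from it do. Every invariant 3-form that is smooth at the right-angled tetrahedron vanishes there, and every algebraic one is built from the integrals and their differentials (Sect.~\ref{sect: 3-forms}).

\smallskip
\item For $n\ge5$, the map $\psi$ is not Liouville integrable with respect to any algebraic Poisson structure. The number of its independent algebraic integrals is exactly $0$ for $n=5$, $5$ for $n=6$, and $n(n-5)/2$ for $n\ge7$. Its algebraic entropy is $\log(n-1)$ (Sect.~\ref{sect: higher}).
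\end{itemize}
All proofs use a description of $\psi$ in terms of symmetric matrices, which is set up in Sect.~\ref{sect: cosine}.

\section{Cosine law as a birational map}
\label{sect: cosine}

Let $\ell_{ij}$ be the edge lengths of a spherical simplex with $n$ vertices, and let $\alpha_{ij}$ be the angle between the facets opposite to the vertices $i$ and $j$. Put $x_{ij}=\cos\alpha_{ij}$, $y_{ij}=\cos\ell_{ij}$ for $i\ne j$, and $x_{ii}=y_{ii}=0$. The Gram matrices $G=I-X$ and $G'=I+Y$, where $X=(x_{ij})$ and $Y=(y_{ij})$, satisfy $G'=DG^{-1}D$ with a diagonal matrix $D$. In terms of the cofactors $g_{ij}$ of $G$, this is the cosine law
\begin{equation}\label{psi}
\psi:x\mapsto y,\qquad y_{ij}=\frac{g_{ij}}{\sqrt{g_{ii}g_{jj}}}.
\end{equation}
We regard $\psi$ as a map on $\mathbb C^N$, $N=n(n-1)/2$, with the principal square roots near $x=0$. It satisfies $\psi^{-1}(y)=-\psi(-y)$ and $\psi(x)=x+\xi(x)+O(x^3)$, where $\xi$ is the vector field
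\[
\dot X=X^2-\diag X^2 .
\]
Throughout, $d=\det G$, $d'=\det G'$, and $\kappa=\sqrt{d'/d}=\det D/d$.

Let $\cS$ be the space of complex symmetric $n\times n$ matrices. The torus $\bT$ of invertible diagonal matrices acts on it by $M\mapsto DMD$. Let $\cK$ be the field of $\bT$-invariant rational functions. We identify them with functions of $x$ by restriction to the slice $M=I+X$, which is a finite cover of $\cS/\bT$. Set
\[
\iota(M)=M^{-1},\qquad \sigma_\lambda(M)=\diag M+\lambda(M-\diag M),\qquad K=\iota\circ\sigma_{-1}.
\]
Then $K(I+X)=G^{-1}$, so $\psi$ is the birational map of $\cS/\bT$ induced by $K$.

A function or a tensor field is called \emph{algebraic} if its components are algebraic functions of $x$. It is called \emph{invariant} if $\psi$ takes one of its branches to a branch. In that case $\psi$ permutes its finitely many conjugates over $\cK$. An invariant function is an \emph{integral}. \emph{Liouville integrability} means that there are an invariant Poisson bracket of some rank $2r$ and $N-r$ independent integrals in involution.

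We shall need some polynomials known from factor analysis \cite{DSS}. Let $M[L|L']$ be the minor with rows $L$ and columns $L'$. If $n=2r\ge4$, split $\{1,\dots,2r\}$ into two halves $L,L'$ and put
\[
\Delta=M[L|L'],\qquad m=1.
\]
If $n=2r+1\ge5$, take two different such splittings of $\{1,\dots,2r\}$ and put
\[
\Delta=M[L_1n|L_1'n]\,M[L_2|L_2']-M[L_2n|L_2'n]\,M[L_1|L_1'],\qquad m=2.
\]

\begin{lemma}\label{lem: Delta}
The polynomial $\Delta$ is nonzero, does not depend on the diagonal of $M$, and satisfies
\[
\Delta(DMD)=(\det D)^m\Delta(M),\qquad \Delta(M^{-1})=(\det M)^{-m}\Delta(-M).
\]
Consequently, $\Delta(y)=\kappa^m\Delta(x)$.
\end{lemma}

\begin{proof}
For odd $n$ the only diagonal entry involved is $M_{nn}$, and it cancels. If $i\in L_1$ and $i'\in L_1'$ lie in the same half of the second splitting, then $M_{in}M_{i'n}$ occurs in the first product only, so $\Delta\neq0$. For even $n$ both claims are evident. The first formula is clear. The second follows from Jacobi's identity for complementary minors, in which the sign is $(-1)^r$ for each minor above. The last claim follows from $G'=DG^{-1}D$.
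\end{proof}

\section{Spherical simplices and a cubic Poisson bracket}
\label{sect: poisson}

The group $SL_2^n$ acts birationally on $\cS$ by $M\mapsto(aM+b)(cM+e)^{-1}$, where $a,b,c,e$ are diagonal and $ae-bc=I$. This action is familiar from the theory of principal minors \cite{HS}. It is generated by the vector fields
\[
A_i=E_{ii},\qquad B_i=ME_{ii}M,\qquad H_i=E_{ii}M+ME_{ii},
\]
and the $H_i$ generate $\bT$. One has $\iota_*A_i=-B_i$, $[A_i,A_j]=[B_i,B_j]=0$ and $[A_i,B_j]=\delta_{ij}H_i$. Lemma~\ref{lem: Delta} gives
\begin{equation}\label{ABH Delta}
A_i\Delta=0,\qquad H_i\Delta=m\Delta,\qquad B_i\Delta=mM_{ii}\Delta,
\end{equation}
where the third formula follows from the first by inversion.

Define vector fields on $\mathbb C^N$ by $h_ix_{kl}=(\delta_{ik}+\delta_{il})x_{kl}$ and $e_ix_{kl}=x_{ik}x_{il}$ for $k\ne l$. Differentiating $x_{kl}=M_{kl}/\sqrt{M_{kk}M_{ll}}$, we see that at the points of the slice, and modulo the $H_i$,
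\begin{equation}\label{reduction}
A_i\equiv-\tfrac12h_i,\qquad B_i\equiv e_i+\tfrac12h_i-\tfrac12\sum_l x_{il}^2h_l .
\end{equation}

\begin{theorem}\label{Th: Poisson}
For every $n\ge3$, the formula
\begin{equation}\label{bracket}
\{x_{ij},x_{kl}\}=x_{ij}(x_{ik}x_{il}+x_{jk}x_{jl})-x_{kl}(x_{ik}x_{jk}+x_{il}x_{jl})
\end{equation}
defines a Poisson bracket invariant under $\psi$. Moreover, $\det(\partial y/\partial x)=\kappa^{n+1}$, so that for $n\ge4$ the rational volume form $\Delta^{-(n+1)/m}\bigwedge_{i<j}dx_{ij}$ is invariant.
\end{theorem}

\begin{proof}
The bivector $\Pi=\sum_iA_i\wedge B_i$ is $\bT$-invariant. Its Schouten square is a multiple of $\sum_iH_i\wedge A_i\wedge B_i$, which vanishes on $\cK$. Hence $\Pi$ defines a Poisson bracket on $\cK$. By (\ref{reduction}) and the symmetry of $x_{il}^2$, we have $-2\Pi\equiv\sum_ih_i\wedge e_i$, and this is the bracket (\ref{bracket}). Inversion changes the sign of $\Pi$. So does $\sigma_{-1}$ modulo the $H_i$, since (\ref{bracket}) is cubic. Thus $\psi$ is Poisson.

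The form $(\det M)^{-(n+1)/2}\bigwedge_{i\le j}dM_{ij}$ is preserved, up to sign, by inversion. In the coordinates $M=D(I\pm X)D$ it is a constant multiple of
\[
\det(I\pm X)^{-(n+1)/2}\bigwedge_i d\log D_i\wedge\bigwedge_{i<j}dx_{ij}.
\]
Inversion takes $D(I-X)D$ to $\widetilde D(I+Y)\widetilde D$, where $D\widetilde D$ depends on $x$ only. This gives the Jacobian, its sign being fixed at $x=0$. Now apply Lemma~\ref{lem: Delta}.
\end{proof}

For $n=3$, the bracket (\ref{bracket}) is the member $C_1=C_2=C_3=1$ of the family in \cite[Corollary 1]{PS}, where invariant volume forms are also given. For $n=4$, the Jacobian was found in \cite{PS} by computer algebra.

\begin{theorem}\label{Th: rank}
Let $\nu_6=5$, and $\nu_n=n(n-5)/2$ for $n=5$ and $n\ge7$. For $n\ge5$, the bracket (\ref{bracket}) has corank $\nu_n$, and $\psi$ has $\nu_n$ independent rational integrals.
\end{theorem}

\begin{proof}
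A relation $\sum_i(u_ih_i+v_ie_i)=0$ at a point $x$ means that
\[
(u_k+u_l)x_{kl}+\sum_iv_ix_{ik}x_{il}=0\qquad(k\neq l).
\]
Let $X$ be the adjacency matrix of a connected graph with all degrees at least 2 and no cycles of length 3 or 4. Two neighbours $k,l$ of $i$ give $v_i=0$, and then the edges give $u_k=-u_l$. So there is no relation if the graph has an odd cycle, and exactly one otherwise.

For odd $n$ take the $n$-cycle, and for even $n\ge8$ add to it the chord $(1,5)$. We see that for $n\ne6$ the $2n$ vectors $h_i,e_i$ are generically independent. The bracket then has rank $2n$, and the generic $SL_2^n$-orbit has codimension $N-2n=\nu_n$. By Rosenlicht's theorem \cite{Ro}, the number of independent rational invariants equals this codimension. These invariants are integrals, because $K(M)=-(M-2\diag M)^{-1}$ lies in the orbit of $M$.

Let $n=6$. The hexagon shows that the span of the $h_i,e_i$ has generic dimension at least 11. The ratios of the ten minors $M[L|L']$ are integrals, and by (\ref{ABH Delta}) they are $SL_2^6$-invariant. Four of them are independent. Indeed, for $X=\left(\begin{smallmatrix}0&Z\\ Z^{\rm T}&0\end{smallmatrix}\right)$, nine of the minors are, up to sign, the differences between an even and an odd monomial of $\det Z$. The only relation among these six monomials is that the product of the even ones equals the product of the odd ones. It can be met by adding a common constant to all six, so five of the differences are independent. Hence the span has dimension exactly 11, and the bracket has rank 10.

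It remains to find a fifth integral. For generic $M$, the equation
\[
a+MbM+cM+Mc=0
\]
has a one-dimensional space of solutions $(a,b,c)$ in diagonal matrices, and $b\ne0$. Applying this vanishing vector to $\Delta$ gives $\tr c=-\tr bM$ by (\ref{ABH Delta}). Put
\[
F=\frac{(\tr c)^2}{\tr(c^2-ab)}=\frac{(\tr bM)^2}{\tr(c^2-ab)}.
\]
The denominator is not identically zero, as the hexagon shows. Under $M\mapsto DMD$, $M\mapsto M^{-1}$, $M\mapsto-M$ and $M\mapsto M+\tau$ with $\tau$ diagonal, the solution becomes, respectively,
\[
(D^2a,D^{-2}b,c),\quad (b,a,c),\quad (a,b,-c),\quad (a-2c\tau+b\tau^2,\,b,\,c-b\tau).
\]
The denominator is unchanged in all cases, and for $\tau=-2\diag M$ the trace of $c$ changes sign. Thus $F$ is an integral. It depends on the diagonal of $M$, while the four ratios do not.
\end{proof}

\section{Spherical tetrahedra and curves of genus two}
\label{sect: genus two}

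In this section and the next, $n=4$ and $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. We write
\[
a_i=x_{jk},\quad b_i=x_{i4},\quad c_i=a_ib_i,\quad p_i=a_i+b_i,\quad q_i=a_i-b_i,
\]
and a tilde marks the same quantities for $y=\psi(x)$. We take $\Delta=c_2-c_1$. Here $\kappa=d/\sqrt{g_{11}g_{22}g_{33}g_{44}}$, and the sine law \cite{DMP,PS} reads
\begin{equation}\label{sine}
(1-\tilde a_i^2)(1-\tilde b_i^2)=\kappa^2(1-a_i^2)(1-b_i^2).
\end{equation}
The four independent integrals of \cite{PS} are equivalent to
\[
I_0=\frac{c_3-c_1}{\Delta},\qquad I_i=\frac{(1-a_i^2)(1-b_i^2)}{\Delta^2}\quad(i=1,2,3).
\]

\begin{theorem}\label{Th: Liouville}
For $n=4$, the bracket (\ref{bracket}) has rank 4, and $I_0,\dots,I_3$ are in involution. Thus $\psi$ is Liouville integrable.
\end{theorem}

\begin{proof}
By (\ref{ABH Delta}), $I_0$ is a Casimir function. Denote the principal minors of $M$ by square brackets. Then $B_1[34]=M_{11}[34]-[134]$ and $B_1[12]=M_{11}[12]$. For $F=\log I_3=\log([12][34]/\Delta^2)$ we obtain, on the slice,
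\[
A_1F=\frac1{[12]},\qquad B_1F=-\frac{[134]}{[34]},
\]
and similarly for other indices. With $F'=\log I_2$, the first term of the sum $\sum_l(A_lF\,B_lF'-B_lF\,A_lF')$ is
\[
\frac{[134]}{[13][34]}-\frac{[124]}{[12][24]}.
\]
The fourth term is its negative, and the second and third terms cancel in the same way. By symmetry, all $I_i$ commute. This bounds the rank by 4. At the point where $x_{12}=x_{23}=x_{34}=1$ and the other entries vanish, the only nonzero brackets among $x_{12},x_{13},x_{34},x_{24}$ are $\{x_{12},x_{13}\}=\{x_{34},x_{24}\}=1$. So the rank is 4.
\end{proof}

To solve the system, we attach to $x$ the curve
\[
\Gamma_x:\quad w^2=f_x(z)=\prod_{i=1}^3\big((z-c_i)^2-(1-a_i^2)(1-b_i^2)\big).
\]
Its branch points $z_1,\dots,z_6$ are the numbers $\cos(\alpha_{jk}\pm\alpha_{i4})$. They are independent functions of $x$, so the genus is generically two. Let $\infty_\pm$ be the points where $w\sim\pm z^3$. With $P=p_1p_2p_3$ and $Q=q_1q_2q_3$, we have $f_x(1)=Q^2$ and $f_x(-1)=P^2$. Define the divisor
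\[
\mathcal D_x=(1,-Q)+(-1,P).
\]

\begin{theorem}\label{Th: Jacobian}
Let $x$ be generic and $y=\psi(x)$. There is a number $\mu$ such that $(z,w)\mapsto(\kappa(z+\mu),\kappa^3w)$ is an isomorphism $\Gamma_x\to\Gamma_y$. Under this identification,
\begin{equation}\label{shift}
\mathcal D_y\sim\mathcal D_x+\infty_+-\infty_- .
\end{equation}
\end{theorem}

\begin{proof}
Put $s_i=a_i^2+b_i^2$, $C=c_1+c_2+c_3$, $\rho_i=C-2c_i$, $T=(P+Q)/2$ and $S=(P-Q)/2$. Expansion of the determinants gives
\begin{gather}
g_{23}=a_1+a_2a_3+b_2b_3+b_1\rho_1,\qquad g_{14}=b_1+a_2b_3+a_3b_2+a_1\rho_1,\label{cofactors}\\
d=1-s_1-s_2-s_3-2T+\rho_1^2-4c_2c_3.\notag
\end{gather}
Thus $g_{23}+g_{14}=p_1(1+\rho_1)+p_2p_3$ and $g_{23}-g_{14}=q_1(1-\rho_1)+q_2q_3$, whence
\[
g_{23}g_{14}=s_1\rho_1+c_1(1+\rho_1^2)+S+\rho_1T+s_2c_3+s_3c_2=d\,(c_1+\mu),
\]
where $\mu$ is defined by the symmetric expression
\[
\mu d=S+CT+4c_1c_2c_3+\sum_is_i(C-c_i).
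\]
Therefore $\tilde c_i=\kappa(c_i+\mu)$ for all $i$. Together with (\ref{sine}), this gives $f_y(\kappa(z+\mu))=\kappa^6f_x(z)$, which is the first claim.

Now let $R_x(z)=(z^2-1)(z-C)-Tz+S$, so that $R_x(1)=-Q$ and $R_x(-1)=P$. Expanding $f_x=\prod_i(z^2-2c_iz+s_i-1)$ down to the cubic term, we find
\begin{equation}\label{f-R2}
f_x(z)-R_x(z)^2=-d\,(z^4+2\mu z^3+\cdots).
\end{equation}
Apply this to the point $-y$. We have $f_{-y}=f_y$ and $\psi(-y)=-x$, so $d,\kappa,\mu$ are replaced by $\kappa^2d,\ \kappa^{-1},\ -\kappa\mu$. Hence $\widehat R(z)=\kappa^{-3}R_{-y}(\kappa(z+\mu))$ satisfies
\[
f_x-\widehat R^2=-d\,\big((z+\mu)^4-2\mu(z+\mu)^3+\cdots\big)=-d\,(z^4+2\mu z^3+\cdots).
\]
So $\widehat R^2-R_x^2$ has degree at most 2. Since $\widehat R$ and $R_x$ are monic cubics, they coincide.

It follows that the function $w-R_x(z)$ vanishes on $\mathcal D_x$ and on $\mathcal D_{-y}$. These four points are generically distinct, because $\pm\kappa^{-1}-\mu=\pm1\pm T-S+O(x^4)$. By (\ref{f-R2}), the polar divisor of the function is $\infty_++3\infty_-$. Thus $\mathcal D_x+\mathcal D_{-y}\sim\infty_++3\infty_-$. Finally, $\mathcal D_{-y}$ is the hyperelliptic conjugate of $\mathcal D_y$, so $\mathcal D_y+\mathcal D_{-y}\sim2\infty_++2\infty_-$. Subtraction gives (\ref{shift}).
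\end{proof}

Theorem~\ref{Th: Jacobian} reduces the iteration to Jacobi inversion. Let $u,v$ be the $z$-coordinates, suitably ordered, of the effective divisor on $\Gamma_x$ equivalent to $\mathcal D_x+t(\infty_+-\infty_-)$, $t\in\mathbb Z$. Then the six numbers $\cos(\alpha_{jk}\pm\alpha_{i4})$ for $\psi^t(x)$ are
\[
(2z_a-u-v)/(u-v),\qquad a=1,\dots,6.
\]
In particular, the curve and the divisor class determine $x$ up to finitely many choices. The shift (\ref{shift}) is the well-known step of the continued fraction expansion on a hyperelliptic curve; see \cite{Ho} for its history and for a Lax pair. What is new here is its identification with the cosine law.

This identification lets us use the brackets of Vanhaecke \cite{Va}. By an affine change of $z$, bring the sextic to the form $f=z^6-3z^4+f_3z^3+\dots+f_0$, and let $(u_1,w_1)$, $(u_2,w_2)$ be the points of $\mathcal D_x$. Then the $f_l$ are integrals, and $u_1,u_2,f_0,\dots,f_3$ are local coordinates at a generic point.

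\begin{corollary}\label{cor: family}
For polynomials $\varphi\neq0$ of degree at most 2, the formulas
\[
\{u_1,u_2\}_\varphi=\{f_l,f_{l'}\}_\varphi=0,\qquad
\{u_l,f(z)\}_\varphi=2w_l\,\varphi(z)\,\frac{z-u_{3-l}}{u_l-u_{3-l}}
\]
define mutually compatible Poisson brackets of rank 4, all invariant under $\psi$.
\end{corollary}

\begin{proof}
On each submanifold $f=f^{0}+\varphi(z)(H+H'z)$, with $f^0$ fixed, this is the bracket of the symplectic form $\sum_l du_l\wedge dw_l/\varphi(u_l)$; cf.\ \cite{Va}. It is linear in $\varphi$, which gives compatibility.

The map $\psi$ preserves these submanifolds. In the new coordinate, $R_x$ becomes $R=z^3+r_1z+r_0$. Let $\delta$ denote the differential at fixed $z$. At a root $u$ of the quartic $F=f-R^2$, with $w=R(u)$, we have
\[
\frac{du\wedge dw}{\varphi(u)}=-\frac{(\delta f/\varphi)\wedge\delta R}{F'}\bigg|_{z=u}.
\]
The numerator is a polynomial in $z$ of degree at most 2, so the sum over the four roots vanishes. These roots correspond to $\mathcal D_x$ and to the conjugate of $\mathcal D_y$, and conjugation changes the sign of the form. Hence the form is invariant.
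\end{proof}

\section{Spherical tetrahedra and invariant 3-forms}
\label{sect: 3-forms}

For $n=4$, the continuous limit $\xi$ of $\psi$ splits into two Euler tops, $\dot p_i=p_jp_k$ and $\dot q_i=q_jq_k$. So it preserves $dp_1\wedge dp_2\wedge dp_3$ and $dq_1\wedge dq_2\wedge dq_3$. The conjecture in the final remark of \cite{PS} asks for a counterpart of these forms for $\psi$. The products $dI_a\wedge dI_b\wedge dI_c$ are trivially invariant, but they do not serve the purpose. Contracting their dual 3-vectors with differentials of integrals gives only brackets of rank 2 for which all $I_a$ are Casimir functions. We show that no counterpart exists, either among smooth forms or among algebraic ones.

\begin{theorem}\label{Th: 3-forms}
Let $n=4$, and let $\Omega$ be a 3-form invariant under $\psi$.
\begin{itemize}
\item[(a)] If $\Omega$ is smooth near $x=0$, or a formal power series in $x$, then $\Omega(0)=0$.
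\item[(b)] If $\Omega$ is algebraic, then it is a linear combination of the forms $dI_a\wedge dI_b\wedge dI_c$ whose coefficients are functions of $I_0,\dots,I_3$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (\ref{psi}) and (\ref{cofactors}), the quartic terms of $\tilde a_1$ and $\tilde b_1$ are
\begin{gather*}
\tfrac12(a_2a_3+b_2b_3)(2b_1^2+s_2+s_3)+c_1(a_2b_3+a_3b_2),\\
\tfrac12(a_2b_3+a_3b_2)(2a_1^2+s_2+s_3)+c_1(a_2a_3+b_2b_3).
\end{gather*}
Adding them and including the lower terms, we get
\[
\tilde p_i=p_i+p_jp_k+\tfrac12p_i(p_j^2+p_k^2)
+\tfrac14p_jp_k(2p_i^2+p_j^2+p_k^2+q_j^2+q_k^2)-\tfrac12p_iQ+O(x^5).
\]
The same holds with $p$ and $q$ interchanged. So $\psi$ is the time-one map of a formal vector field $\xi+\xi_4+\cdots$ with no cubic term, and the part of $\xi_4p_i$ that depends on $q$ is $\frac14p_jp_k(q_j^2+q_k^2)-\frac12p_iQ$. The Taylor series $\Omega_0+\Omega_1+\cdots$ of $\Omega$ is annihilated by the Lie derivative along this field. In particular,
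\[
L_\xi\Omega_0=0,\qquad L_\xi\Omega_2+L_{\xi_4}\Omega_0=0.
\]

The operator $L_\xi$ preserves the bidegree of a form in $(dp,dq)$. The first equation excludes the bidegrees $(2,1)$ and $(1,2)$ from $\Omega_0$, since the forms $d(q_jq_k)$, and likewise $d(p_jp_k)$, are linearly independent over the constants. If $\Omega_0\ne0$, we may thus assume by symmetry that
\[
\Omega_0=dp_1\wedge dp_2\wedge dp_3+{\rm const}\cdot dq_1\wedge dq_2\wedge dq_3.
\]
Put $\chi_i=p_i\,dp_j\wedge dp_k$, $\beta_i=p_jp_k\,dp_j\wedge dp_k$ and $\theta_l=q_l\,dq_l$. The $(2,1)$ part of the second equation is
\begin{equation}\label{obstruction}
L_\xi\Omega_2^{(2,1)}+\tfrac12\sum_{i\ne l}\beta_i\wedge\theta_l-\tfrac12\sum_i\chi_i\wedge dQ=0.
\end{equation}
Both $\xi$ and the two sums are unchanged when two of the $p_i$, or two of the $q_i$, change sign. Averaging over this group, we may assume that $\Omega_2^{(2,1)}=\sum_{i,l} C_{il}\,\chi_i\wedge\theta_l$ with constant $C_{il}$. Now
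\[
L_\xi\chi_i=\beta_i-\beta_j-\beta_k,\qquad L_\xi\theta_l=dQ.
\]
Summing the coefficients of the $\chi_i\wedge dQ$ in (\ref{obstruction}) gives $\sum C_{il}=3/2$. Summing those of the $\beta_i\wedge\theta_l$ gives $\sum C_{il}=3$. This is a contradiction.

\smallskip
(b) Let $\cB$ be the four-dimensional space of curves $w^2=f(z)=\prod_a(z-z_a)$ with distinct $z_a$ and $z_5=0$, $z_6=1$. Let $\cJ\to\cB$ be the family of their Jacobians. By Theorem~\ref{Th: Jacobian}, the branches of $\Omega$ define a finite-valued algebraic form on $\cJ$, invariant under the translation by $\infty_+-\infty_-$. We must show that it comes from $\cB$.

Let $\phi_l=g_l(z)\,dz/w$ be differentials normalized along the $a$-cycles: $\phi_1,\phi_2$ are holomorphic, and $\phi_3$ has simple poles at $\infty_\pm$ with constant residues. Then $g_1,g_2$ span the polynomials of degree at most 1, and $\deg g_3=2$. Let $\tau_{kl}$ be the period of $\phi_l$ along the cycle $b_k$, and let $\tau_l=(\tau_{1l},\tau_{2l})$. The period lattice is generated by $\mathbb Z^2,\tau_1,\tau_2$, and for a suitable residue $\tau_3$ is the translation vector. Rauch's variational formula \cite{Ra} reads
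\begin{equation}\label{Rauch}
d\tau_{kl}=4\pi{\rm i}\,\Lambda(g_kg_l),\qquad \Lambda(g)=\sum_{a=1}^4\frac{g(z_a)}{f'(z_a)}\,dz_a .
\end{equation}
It follows from the bilinear relations, since $\partial\phi_l/\partial z_a$ has zero $a$-periods and its only pole is a double pole at $z_a$. The map $\Lambda$ is an isomorphism from the polynomials of degree at most 3 onto the cotangent space of $\cB$.

One of the products $g_kg_3$ has degree 3, so by (\ref{Rauch}) the translation is not identically of finite order. A very general Jacobian of genus two is simple. Hence the orbits are Zariski dense in a very general fibre. The branch locus and the polar locus of our form are closed and invariant, so they miss such a fibre, and therefore all fibres over a small ball $\cB_0\subset\cB$. Each branch is then a holomorphic form on $\mathbb C^2\times\cB_0$,
\[
\Omega=dt_1\wedge dt_2\wedge\beta+dt_1\wedge\eta_1+dt_2\wedge\eta_2+\theta,
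\]
where $\beta,\eta_1,\eta_2,\theta$ contain no $dt$. As there are finitely many branches, $\Omega$ is invariant under $t\mapsto t+v$ for all $v$ in a subgroup of finite index of the group generated by $\mathbb Z^2,\tau_1,\tau_2,\tau_3$.

By Liouville's theorem, $\beta$ does not depend on $t$. Next, $\eta_1(t+v)-\eta_1(t)=-dv_2\wedge\beta$, so $\eta_1$ is affine in $t$. It is periodic for a lattice in $\mathbb Z^2$, hence independent of $t$. Therefore $d\tau_{21}\wedge\beta=d\tau_{22}\wedge\beta=0$, and $\beta=0$ by (\ref{Rauch}). The same argument shows that $\eta_2$ and $\theta$ do not depend on $t$, and that $\sum_kd\tau_{kl}\wedge\eta_k=0$ for $l=1,2,3$. This means that
\[
\Lambda(g_1g)\wedge\eta_1+\Lambda(g_2g)\wedge\eta_2=0\qquad\text{whenever }\deg g\le2 .
\]
Multiplying by $\Lambda(g_2g)$ and by $\Lambda(g_1g)$, we obtain $\Lambda(g)\wedge\Lambda(zg)\wedge\eta_k=0$ for $k=1,2$. Write $\omega_{ab}=\Lambda(z^a)\wedge\Lambda(z^b)$. The forms $\Lambda(g)\wedge\Lambda(zg)$ span $\omega_{01},\omega_{12},\omega_{23},\omega_{02},\omega_{13}$ and $\omega_{03}-\omega_{12}$, that is, all 2-forms on $\cB$. So $\eta_1=\eta_2=0$ and $\Omega=\theta$.
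\end{proof}

{\bf Remark.} Part (a) also rules out a smooth family of forms $\Omega_\epsilon$, invariant under $x\mapsto\psi(\epsilon x)/\epsilon$, which for $\epsilon=0$ reduces to $dp_1\wedge dp_2\wedge dp_3$. Indeed, its Taylor terms of equal degree in $x$ and $\epsilon$ would form an invariant formal series. Some restriction on $\Omega$ is necessary in Theorem~\ref{Th: 3-forms}: away from the origin, the transcendental multivalued forms $d(t_1/\tau_{13})\wedge dI_a\wedge dI_b$ are locally invariant.

\section{Higher spherical simplices and non-integrability}
\label{sect: higher}

Let $J$ be the matrix with all entries equal to 1. The regular simplices lie on the line $\mathcal L=\{I+x(J-I):x\in\mathbb C\}$. On this line,
\begin{equation}\label{line}
\psi:\ \frac1x\mapsto\frac1x-(n-2),\qquad \delta=(1+x)^{n-1}\big(1-(n-1)x\big),
\end{equation}
where $\delta(M)=\det\sigma_{-1}(M)$. The map $K$ is an isomorphism of $\{\delta\ne0\}$ onto $\{\det M\ne0\}$. On $\cS/\bT$ it contracts the hypersurface $\delta=0$ to the point $J$, whose orbit is
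\[
1/x=1-j(n-2),\qquad j=0,1,2,\dots
\]
For $n=3,4$ this orbit reaches $\delta=0$. For $n\ge5$ it never does, and it consists of infinitely many points of $\mathcal L$ with nonzero entries. In the language of \cite{GRP}, the singularity is not confined. Links between singularities and algebraic integrals of birational maps were studied in \cite{FV,LG}. In our case, non-confinement excludes all algebraic symmetries.

\begin{theorem}\label{Th: no symmetry}
For $n\ge5$, the map $\psi$ has no nonzero invariant algebraic vector field.
\end{theorem}

The plan is to show that such a field preserves the spectrum of $X$, and that the spectra along an orbit determine $X$ locally. We begin with the second point.

\begin{lemma}\label{lem: spectra}
For every $n$, there are $N$ functionally independent functions among the $(\tr X^s)\circ\psi^j$, $s\ge1$, $j\ge0$.
\end{lemma}

\begin{proof}
We have $(\psi^*-1)^j\tr X^s=\xi^j\tr X^s+{}$terms of higher order. So it is enough to prove the claim for the polynomials $\xi^j\tr X^s$. It is clear for $n=1,2$, and we pass from $n-2$ to $n$. Write
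\[
X=\begin{pmatrix}X'&V\\V^{\rm T}&X''\end{pmatrix},\qquad
X''=\begin{pmatrix}0&\mu\\\mu&0\end{pmatrix},\qquad
v_\pm=\frac1{\sqrt2}\,V\begin{pmatrix}1\\\pm1\end{pmatrix}.
\]
Along $\xi$ we have $\dot v_\pm=(X'\pm\mu)v_\pm$, $\dot\mu=O(V^2)$ and $\dot X'=\xi(X')+O(V^2)$. For generic $(X',\mu)$ and small $V$, the matrix $X$ has the simple eigenvalues
\[
\lambda_\pm=\pm\mu+v_\pm^{\rm T}(\pm\mu-X')^{-1}v_\pm+O(V^4).
\]
They are analytic functions of the traces, so we may use them and their $\xi$-derivatives as well.

On $V=0$, the functions $\lambda_+$ and $\xi^j(\tr X^s-\lambda_+^s-\lambda_-^s)$ become $\mu$ and $\xi^j\tr X'^s$. By induction, they include local coordinates for $(X',\mu)$.

The functions $\xi^j(\lambda_++\lambda_-)$ are $O(V^2)$, and we examine their quadratic parts. Take for $X'$ a generic block diagonal matrix with blocks of the same form as $X''$, and one more zero block of size 1 if $n$ is odd. Then $\xi(X')=0$. In an orthonormal eigenbasis of $X'$, with eigenvalues $\mu_a$, the quadratic parts are
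\[
\sum_{a,\pm}\frac{2^j(\mu_a\pm\mu)^j}{\pm\mu-\mu_a}\,v_{\pm,a}^2 .
\]
The $2(n-2)$ numbers $\mu_a\pm\mu$ are distinct. By Vandermonde's formula, the first $2(n-2)$ of these quadratic forms are independent functions of $V$. The same then holds for generic $(X',\mu)$.

At $(X',\mu,\epsilon V)$, the Jacobi matrix of the two groups of functions has the form
\[
\begin{pmatrix}\mathsf A+O(\epsilon)&O(\epsilon)\\O(\epsilon^2)&\epsilon\mathsf B+O(\epsilon^2)\end{pmatrix}
\]
with invertible $\mathsf A$ and $\mathsf B$. It is invertible for small $\epsilon\ne0$.
\end{proof}

From now on $n\ge5$. Let $U\subset\cS$ be the open set where $\bT/\{\pm I\}$ acts freely. It contains all matrices with at most one zero entry on or above the diagonal, so its complement has codimension at least 2. Let $\cN$ be the quotient of the tangent bundle of $U$ by the span of the $H_i$. Fix $r\ge1$. Rational symmetric $r$-vector fields on $\cS/\bT$ are the same as $\bT$-invariant rational sections $\Xi$ of ${\rm Sym}^r\cN$.

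For an integer $m$, a \emph{field of weight $m$} is a product $\Theta=\Phi\,\Xi$, where $\Xi$ is such a section and $\Phi$ is a rational function with $\Phi(DMD)=(\det D)^m\Phi(M)$. We call $\Theta$ \emph{regular} if it has no poles on $U$. Its order of vanishing is constant on $\bT$-orbits. The operations $\sigma_\lambda^*$, $\lambda\ne0$, preserve weight and regularity. The formula
\[
\iota_m\Theta=(\det M)^m\,\iota^*\Theta
\]
defines an involution on the fields of weight $m$.

\begin{lemma}\label{lem: blow-up}
Let $\Theta\ne0$ be a regular field of weight $m$, let $s$ be its order of vanishing at $J$, and put $s_0=(n-2)m/2+r$.
\begin{itemize}
\item[(i)] If $s\ge s_0$, then $\iota_m\Theta$ is regular, and its contraction with $d\det M$ vanishes on the hypersurface $\det M=0$.
\item[(ii)] If $\iota_m\Theta$ is regular and $\Theta$ vanishes to order at least $s$ along $\mathcal L$, then $s\ge s_0$.
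\end{itemize}
\end{lemma}

\begin{proof}
The matrices $J+(z\oplus0)$, with $z$ symmetric of size $n-1$, form a transversal to the $\bT$-orbit of $J$. On it, $\Theta$ is a polynomial of degree $r$ in a covector $\zeta$. Write its Taylor series as $\sum_{j\ge s}\Theta_j(z,\zeta)$, with $\Theta_j$ homogeneous of degree $j$ in $z$.

The only possible pole of $\iota_m\Theta$ is $\det M=0$. A transversal to the $\bT$-orbit of a generic point of this hypersurface is given by
\[
M=\begin{pmatrix}B^{-1}&-B^{-1}\mathbf 1\\-\mathbf 1^{\rm T}B^{-1}&\mathbf 1^{\rm T}B^{-1}\mathbf 1+\epsilon\end{pmatrix},
\qquad B=B^{\rm T},\quad B_{11}=1,
\]
where $\mathbf 1=(1,\dots,1)^{\rm T}$. Here $\det M=\epsilon/\det B$ and $M^{-1}=\epsilon^{-1}\big(J+(\epsilon B\oplus0)\big)$. Thus inversion induces the blow-up $z=\epsilon B$.

The components of a covector in the coordinates $(\epsilon,B)$ are $p_\epsilon=\langle B,\zeta\rangle$ and $p_{kl}=\epsilon\zeta_{kl}$ for $(k,l)\ne(1,1)$. So $\epsilon\zeta$ is an invertible linear function of $(\epsilon p_\epsilon,p)$, with coefficients depending on $B$ only, and $\epsilon p_\epsilon=\langle z,\zeta\rangle$. Since $\Theta$ is homogeneous of degree $nm/2$, we obtain
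\[
\iota_m\Theta=(\det B)^{-m}\sum_{j\ge s}\epsilon^{\,j-s_0}P_j(B,\epsilon p_\epsilon,p),\qquad P_j=\Theta_j(B,\epsilon\zeta).
\]
If $s\ge s_0$, this is regular, and at $\epsilon=0$ it does not depend on $p_\epsilon$. This proves (i).

Suppose that $s<s_0$ and $\iota_m\Theta$ is regular. Setting $p_\epsilon=0$, we find $P_s(B,0,p)=0$. Hence $\Theta_s$ is a nonzero multiple of $\langle z,\zeta\rangle$, and it is not invariant under any nonzero translation of $z$. On the other hand, $\mathcal L$ projects to a smooth curve through $z=0$. If $\Theta$ vanishes to order at least $s$ along this curve, then $\Theta_s$ is invariant under translations along its tangent. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th: no symmetry}]
Suppose that such a field exists. The symmetric product $\Xi$ of its $r$ conjugates over $\cK$ is a nonzero rational section of ${\rm Sym}^r\cN$, invariant under $\bT$ and $K$. Let $\Phi$ be a polynomial defining its polar divisor. Then $\Phi(DMD)=\chi(D)\Phi(M)$ for a character $\chi$.

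The functions $\Phi\circ K$ and $\Phi$ have the same divisor on $\{\delta\ne0\}$, and $\delta$ is irreducible. So $\Phi\circ K=c\,\delta^{-m}\Phi$ for an integer $m$ and a constant $c\ne0$. Since $K(DMD)=D^{-1}K(M)D^{-1}$, this forces $\chi=\det^m$. Therefore $\Theta=\Phi\,\Xi$ is a regular field of weight $m$, and
\[
K^*\Theta=c\,\delta^{-m}\Theta,\qquad\text{that is,}\qquad \iota_m\Theta=c\,\sigma_{-1}^*\Theta .
\]

The orbit of $J$ avoids $\delta=0$, so $\Theta$ has the same order $s$ at all its points. They give infinitely many points of $\mathcal L$, and hence $\Theta$ vanishes to order at least $s$ along $\mathcal L$. As $\iota_m\Theta$ is regular, Lemma~\ref{lem: blow-up}(ii) gives $s\ge s_0$.

Fix $\lambda\ne0$. Since $\sigma_\lambda$ preserves $\mathcal L$, the field $\Theta^\lambda=\sigma_\lambda^*\Theta$ also vanishes to order at least $s_0$ along $\mathcal L$. By Lemma~\ref{lem: blow-up}(i), $\iota_m\Theta^\lambda$ is regular. Modulo $\bT$, inversion preserves $\mathcal L$, and it is biholomorphic near generic points of $\mathcal L$. So $\iota_m\Theta^\lambda$ vanishes to order at least $s_0$ at these points, and therefore at $J$. We now apply Lemma~\ref{lem: blow-up}(i) to $\iota_m\Theta^\lambda$. It shows that the contraction of $\Theta^\lambda$ with $d\det M$ vanishes on $\det M=0$.

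On the slice, this says that the contraction of $\Theta$ with $d\det(\lambda I+X)$ vanishes on $\det(\lambda I+X)=0$, for every $\lambda\ne0$. A generic $X$ has simple nonzero eigenvalues. So the contraction of $\Xi$ with the differential of each eigenvalue is zero, and the same holds for each $d\tr X^l$. By invariance, it holds for all $d\big((\tr X^l)\circ\psi^j\big)$. These covectors span the generic cotangent space by Lemma~\ref{lem: spectra}. Hence $\Xi=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor: classification}
For $n\ge5$, every algebraic integral of $\psi$ is a Casimir function of every invariant algebraic Poisson bracket. All algebraic integrals are functions of the $\nu_n$ integrals of Theorem~\ref{Th: rank}. The map $\psi$ is Liouville integrable, with an algebraic bracket and algebraic integrals, if and only if $n\le4$.
\end{corollary}

\begin{proof}
Let $n\ge5$ and let $F$ be an algebraic integral. The coefficients of its minimal polynomial over $\cK$ are rational integrals. Their Hamiltonian vector fields are algebraic and invariant, so they vanish by Theorem~\ref{Th: no symmetry}. Thus $F$ is a Casimir function. For the bracket (\ref{bracket}), this bounds the number of independent integrals by $\nu_n$. A bracket of rank $2r>0$ has at most $N-2r$ independent Casimir functions, and $\nu_n<N$, so Liouville integrability is impossible. The case $n=3$ is \cite[Corollary 1]{PS}, and the case $n=4$ is Theorem~\ref{Th: Liouville}.
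\end{proof}

The orbit of $J$ also determines the algebraic entropy in the sense of \cite{BV}. The argument is the standard one of following contracted hypersurfaces \cite{FS}.

\begin{theorem}\label{Th: entropy}
For $n\ge5$, the square of each component of $\psi^j$ is a rational function of $x$ of degree exactly $2(n-1)^j$. Thus the algebraic entropy of $\psi$ is $\log(n-1)$.
\end{theorem}

\begin{proof}
Put $\widehat K(M)=\adj\sigma_{-1}(M)$ and $M^{(j)}=\widehat K^j(M)$. The entries of $M^{(j)}$ are homogeneous polynomials of degree $(n-1)^j$, and for $M=I+X$ we have
\[
(\psi^jx)_{12}^2=\frac{\big(M^{(j)}_{12}\big)^2}{M^{(j)}_{11}M^{(j)}_{22}}.
\]
The map $\widehat K$ is locally biholomorphic off $\delta=0$. So $\widehat K^j$ sends an irreducible hypersurface onto a hypersurface, unless an earlier iterate sends it onto $\delta=0$. In the latter case its generic point joins the orbit of $J$ modulo $\bT$, where no entry vanishes. In neither case do two different entries of $M^{(j)}$ vanish on it. Hence numerator and denominator are coprime on $\cS$. Their zero sets are $\bT$-invariant, so they remain coprime on the slice.

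The part of $M^{(j)}_{12}$ of degree $(n-1)^j$ in $x$ is its value at $M=X$. It is nonzero for $X=J-I$. Indeed, this is the point $1/x=0$ in (\ref{line}), and its orbit $1/x=-j(n-2)$ avoids $\delta=0$.
\end{proof}

{\bf Remark.} Theorem~\ref{Th: no symmetry} and Corollary~\ref{cor: classification} concern algebraic objects. We make no claim about transcendental integrals defined near the right-angled simplex.

\end{document}
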